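\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Finiteness of hypergeometric type identities]{Finiteness of hypergeometric type identities in the $p$-adic setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in each even length $n\ge4$, the $p$-adic hypergeometric functions defined over $\Q$ with lower parameters $1$ satisfy identities at only finitely many rational arguments, apart from one classical inversion formula. At all other arguments their values are algebraically independent of one another and of the Fourier coefficients of modular forms. In particular, up to that inversion and with finitely many exceptions, a rational fibre of one of the fourteen hypergeometric families of Calabi--Yau threefolds is determined by its $L$-function.
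\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

Since the work of Greene \cite{G} and Katz \cite{K}, much of the study of hypergeometric functions over finite fields has been a search for identities. Some of these relate two hypergeometric values, and others relate a hypergeometric value to a modular form. McCarthy \cite{Mc} introduced a function ${}_nG_n[\cdots]$, built from the $p$-adic gamma function, with which such identities can be stated for almost all primes at once. We recall the case that concerns us.

A \emph{datum} of length $n$ is a multiset $\alpha=\{a_1\le\dots\le a_n\}\subset\Q\cap(0,1)$ for which $\prod_j(X-e^{2\pi ia_j})$ has integer coefficients. There are finitely many data of each length. Write $\Gamma_p$ for Morita's gamma function, $\omega$ for the Teichm\"uller character and $\langle x\rangle$ for $x-\lfloor x\rfloor$.

\begin{defi}[\cite{Mc}]\label{def_G}
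Let $\alpha$ be a datum of even length $n$ and let $t\in\Q^*$. For an odd prime $p$ at which $t$ is a unit and the $a_i$ are integral, put
\begin{multline*}
G_p(\alpha,t):={}_nG_n\biggl[\begin{array}{ccc}a_1&\dots&a_n\\1&\dots&1\end{array}\Big|\;t^{-1}\biggr]_p\\
=\frac{-1}{p-1}\sum_{j=0}^{p-2}\omega^j(t)\prod_{i=1}^n
\frac{\Gamma_p\bigl(\langle a_i-\frac j{p-1}\rangle\bigr)\Gamma_p\bigl(\frac j{p-1}\bigr)}{\Gamma_p(a_i)}\,(-p)^{-\lfloor a_i-\frac j{p-1}\rfloor}.
\end{multline*}
\end{defi}

These numbers are rational integers. In length two they are Frobenius traces of elliptic curves, and isogenies give infinitely many identities among them. In length four, Fuselier and McCarthy \cite{FM} found the relation
\begin{equation}\label{for_FM}
G_p\bigl(\{\tfrac14,\tfrac12,\tfrac12,\tfrac34\},1\bigr)-\bigl(\tfrac2p\bigr)p
=\bigl(\tfrac{-1}p\bigr)\Bigl(G_p\bigl(\{\tfrac12,\tfrac12,\tfrac12,\tfrac12\},1\bigr)-p\Bigr)
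\end{equation}
and deduced from it one of the fourteen supercongruences conjectured by Rodriguez-Villegas. Long, Tu, Yui and Zudilin \cite{LTYZ} later proved all fourteen. Many further modular evaluations are now known; see for example \cite{MP,AGLT,GLRT}. Fuselier and McCarthy pointed out how few identities were available for almost all primes. One would like to know whether this reflects the methods or the functions.

We show that it reflects the functions. In each even length $n\ge4$ there is a finite set of rational arguments outside which no identity exists, of any degree and with any number of terms, except for the consequences of one inversion formula. The finite set that we obtain is not effective.

Section \ref{sec_Results} contains the precise statements and compares them with earlier work. Section \ref{sec_Prelim} collects the theorems that we quote. In Section \ref{sec_Motives} we realize $G_p(\alpha,t)$ geometrically and describe how the resulting Galois representation varies $p$-adically with $t$. The main results are proved in Section \ref{sec_Proofs}, and Section \ref{sec_cr} records what remains open.

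\section{Statement of Results}\label{sec_Results}

From now on every datum has even length at least four. For $\alpha_0=\{\frac12,\dots,\frac12\}$, Greene's inversion formula \cite[Theorem 4.2]{G} gives
\begin{equation*}
G_p(\alpha_0,t^{-1})=\bigl(\tfrac tp\bigr)\,G_p(\alpha_0,t).
\end{equation*}
We call $(\alpha,t)$ and $(\alpha',t')$ \emph{equivalent} if they are equal, or if $\alpha=\alpha'=\alpha_0$ and $tt'=1$.

Let $\mathcal R$ be the $\Qb$-algebra of functions of a prime $p$ generated by $p$ itself, the Dirichlet characters, and the $p$-th Fourier coefficients of holomorphic newforms of all weights and levels. For $P\in\mathcal R[X_1,\dots,X_r]$, let $P_p$ be the polynomial obtained by evaluating the coefficients at $p$. Thus (\ref{for_FM}), and each modular evaluation in \cite{LTYZ}, is a polynomial relation over $\mathcal R$.

\begin{theorem}\label{thm_Main}
For each even $n\ge4$ there is a finite set $\Sigma_n\subset\Q$ with the following property. Let $(\alpha_1,t_1),\dots,(\alpha_r,t_r)$ be pairwise inequivalent, where $\alpha_i$ has length $n_i$ and $t_i\in\Q\setminus\Sigma_{n_i}$. Then, for every $P\in\mathcal R[X_1,\dots,X_r]$, the primes $p$ with
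\begin{equation*}
P_p\ne0\qquad\text{and}\qquad P_p\bigl(G_p(\alpha_1,t_1),\dots,G_p(\alpha_r,t_r)\bigr)=0
\end{equation*}
have density zero.
\end{theorem}

The set $\Sigma_n$ depends on neither $r$ nor $P$. The theorem also excludes identities which hold only for primes in a congruence class. For two-term identities we need no hypothesis on either argument.

\begin{theorem}\label{thm_Two}
Let $\alpha,\alpha'$ be data of the same length. There are only finitely many $(t,t')\in(\Q^*)^2$ such that $(\alpha,t)$ and $(\alpha',t')$ are inequivalent and
\begin{equation*}
G_p(\alpha,t)=\pm\,G_p(\alpha',t')
\end{equation*}
for a set of primes of positive upper density.
\end{theorem}

Put $U=\PP^1\setminus\{0,1,\infty\}$. Up to a quadratic character, the numbers $G_p(\alpha,t)$ are the Frobenius traces on the fibre $\HH_{\alpha,t}$ of a symplectic $\ell$-adic sheaf $\HH_\alpha$ of rank $n$ on $U$. When $n=4$, these fibres are the rank four motives of the fourteen hypergeometric families of Calabi--Yau threefolds. Theorem \ref{thm_Two} is therefore an arithmetic Torelli theorem: with finitely many exceptions, the $L$-function determines the family and the parameter up to equivalence. Both theorems will be deduced from the next one.

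\begin{theorem}\label{thm_Joint}
Fix a prime $\ell$. There are finite sets $\Sigma_n\supset\{0,1\}$ such that, for $(\alpha_i,t_i)$ as in Theorem \ref{thm_Main}, the Zariski closure of the image of $G_\Q$ acting on $\bigoplus_i\HH_{\alpha_i,t_i}\otimes\Qb_\ell$ contains $\prod_i\Sp_{n_i}$.
\end{theorem}

In particular, all Tate classes in tensor products of these representations are generated by the polarizations, and so are algebraic.

The case $r=1$ follows from the open image theorem of Cadoret and Tamagawa \cite{CT}. Call $t\in U(\Q)$ \emph{$\ell$-generic} for $\alpha$ if the image of $G_\Q$ on $\HH_{\alpha,t}$ is open in the image of $\pi_1(U)$. Their theorem says that all but finitely many $t$ are $\ell$-generic. Its proof applies the Mordell conjecture to covers of the base curve, and it has no known analogue for the surface $U\times U$. What we need on that surface is the following.

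\begin{theorem}\label{thm_Twist}
Let $\alpha,\alpha'$ be data of the same length. There is a prime $p$ for which only finitely many pairs $(t,t')$ of $p$-generic arguments, with $(\alpha,t)$ and $(\alpha',t')$ inequivalent, admit an isomorphism of $p$-adic representations
\begin{equation}\label{for_Twist}
\HH_{\alpha',t'}\cong\HH_{\alpha,t}\otimes\psi,\qquad \psi:G_\Q\to\{\pm1\}.
\end{equation}
\end{theorem}

The proof starts from the method of Lawrence and Venkatesh \cite{LV}. They compare a $p$-adic period map with the orbits of the centralizer of Frobenius, and apply the Ax--Schanuel theorem of Bakker and Tsimerman \cite{BT}. Their method concerns $S$-integral points, which give finitely many semisimple representations and lie in residue discs of good reduction. Our arguments are arbitrary rational numbers, and this raises two problems.

First, we need one prime at which the centralizer is small in \emph{every} residue disc. We show that a large centralizer forces the truncated hypergeometric series to have a root of multiplicity $n-1$ modulo $p$, which is impossible when $p$ is small. The link between degenerate Frobenius and the vanishing order of the Hasse invariant is due to Ogus \cite{O}.

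Second, we must treat the punctured discs around $0$, $1$ and $\infty$, which are not compact. There the monodromy operator enters, as the Tate parameter does in Serre's isogeny theorem \cite[Chapter IV]{Se1}. In length four this step also uses the fourteen modular forms of \cite{LTYZ}.

\section{Preliminaries}\label{sec_Prelim}

For a datum $\alpha$ of length $n$ we put $g=n/2$ and $w=n-1$. We write $d$ for the least common denominator of the $a_i$ and $m$ for their largest denominator, so that $a_1=1/m$. The maps $a\mapsto\langle ka\rangle$ with $(k,d)=1$ preserve $\alpha$. In particular $\sum a_i=g$. The valuation $v$ satisfies $v(p)=1$.

\subsection{Gauss Sums and Truncated Series}
Let $\mathfrak g(A)$ be the Gauss sum of a character $A$ of $\F_q^*$, where $q=p^f$ and all characters vanish at $0$. If $A$ is nontrivial and $B$ is arbitrary, then
\begin{equation}\label{for_Jacobi}
\sum_{x\in\F_q}\overline A(1-x)B(x)=B(-1)\,\frac{\mathfrak g(A\overline B)\,\mathfrak g(B)}{\mathfrak g(A)}.
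\end{equation}
For $(q-1)a\in\Z$, the Gross--Koblitz formula \cite{GK} reads
\begin{equation}\label{for_GK}
\mathfrak g\bigl(\overline\omega^{(q-1)a}\bigr)=-\prod_{i=0}^{f-1}(-p)^{\langle p^ia\rangle}\,\Gamma_p(\langle p^ia\rangle),
\end{equation}
with the usual choice of $(-p)^{1/(p-1)}$. For an odd prime $p\nmid d$, let
\begin{equation*}
h(t)=\sum_{k=0}^{p-1}\frac{(a_1)_k\cdots(a_n)_k}{k!^n}\,t^k\in\F_p[t].
\end{equation*}
Define $a_i^*\in(0,1)$ by $\langle pa_i^*\rangle=a_i$ and $da_i^*\in\Z$, and put $k_i=pa_i^*-a_i$. The $a_i^*$ are a permutation of the $a_i$, and $(a_i)_k/k!\equiv(-1)^k\binom{k_i}k \pmod p$ for $k<p$. From this and Definition \ref{def_G} we get
\begin{equation}\label{for_h}
\deg h=\lfloor p/m\rfloor,\qquad G_p(\alpha,t)\equiv h(t)\pmod p.
\end{equation}

\subsection{Open Images and Functional Transcendence}

\begin{theorem}[Cadoret, Tamagawa {\cite[Theorem 1.1 and \S5]{CT}}]\label{thm_CT}
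Let $Y/\Q$ be a smooth geometrically connected curve, and let $\Pi$ be the image of $\pi_1(Y)$ on a direct summand of the $\ell$-adic cohomology of a smooth projective family over $Y$. For all but finitely many $t\in Y(\Q)$, the image of $G_\Q$ on the fibre at $t$ is open in $\Pi$. The indices of these open subgroups are bounded.
\end{theorem}

\begin{theorem}[Bl\'azquez-Sanz, Casale, Freitag, Nagloo {\cite[Theorem A]{BCFN}}]\label{thm_AS}
Let $\mathbf G$ be a complex semisimple group, and let $\mathcal P\to Y$ be a principal $\mathbf G$-bundle with a flat connection whose Galois group is $\mathbf G$. Let $\mathcal V$ be an irreducible analytic subvariety of a horizontal leaf. Suppose that $\mathcal V$ lies in an algebraic subvariety of $\mathcal P$ of dimension less than $\dim\mathcal V+\dim\mathbf G$. Then its projection lies in an irreducible subvariety of $Y$ on which the Galois group is a proper subgroup of $\mathbf G$.
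\end{theorem}

Our connections have regular singularities, so their Galois groups are the Zariski closures of their monodromy groups.

\subsection{$p$-adic Hodge Theory}
The next statement combines the Hyodo--Kato isomorphism and its behaviour under base change \cite[\S\S4--5]{HK}, \cite[\S1]{Bei} with the semistable comparison theorem \cite{T}, \cite[\S3]{Bei}. It is applied to the Dwork family in \cite{Qi}.

\begin{theorem}\label{thm_HK}
Let $Y$ be projective, log smooth and saturated over a neighbourhood of $u=0$ in $\operatorname{Spec}\Z_p[u]$, where both log structures are given by $u=0$. Let $(D,\varphi,N)$ be the rational Hyodo--Kato cohomology in degree $w$ of the fibre over $(p,u)$.
\begin{enumerate}
\item On the disc $|u|<1$, the relative log de Rham cohomology is $D\otimes\mathcal O$, with connection $\mathrm d+N\,\mathrm du/u$ and with Frobenius $\varphi$ for the lift $u\mapsto u^p$.
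\item Let $K/\Q_p$ be totally ramified, and let $u\in K$ have normalized valuation $\nu$ with $0<\nu<\infty$. Then $H^w(Y_{u,\overline K},\Q_p)$ is semistable. Its $(\varphi,N)$-module is $(D,\varphi,\nu N)$, and its filtration is the image of the Hodge filtration at $u$ under $\exp(\lambda N)$ for some $\lambda\in K$.
\end{enumerate}
These identifications respect automorphisms and cup products.
\end{theorem}

For a smooth family the same holds with $N=0$, and $u=0$ is allowed \cite{BO}, \cite[\S3]{LV}. We normalize Hodge--Tate weights so that $\Q_p(-1)$ has weight $1$.

\begin{theorem}[Kisin {\cite[\S\S2.5--2.6]{Ki}}]\label{thm_Kisin}
Let $E/\Q_p$ be finite. A limit of semistable representations $G_{\Q_p}\to\GL_n(\mathcal O_E)$, all having the same Hodge--Tate weights and the same characteristic polynomial of $\varphi$, is semistable with those weights and that polynomial.
\end{theorem}

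We also use Krasner's lemma in the following form: on a variety over a $p$-adic field $K$, the fibres of a finite \'etale sheaf at $K$-points are locally constant as $G_K$-modules.

\section{Hypergeometric Motives}\label{sec_Motives}

\subsection{A Geometric Model}
Over $\Z[1/d]$, give $(\PP^1)^n$ the coordinates $y_i$, and put
\begin{equation*}
x_i=1-y_i^d,\qquad t=x_1x_2\cdots x_n.
\end{equation*}
The group $\mu_d^n$ acts by scaling the $y_i$. Let $\Delta=(\Z/d\Z)^*$ permute the coordinates compatibly with its action on $\alpha$. The divisors $x_i=0$ and $y_i=\infty$ have normal crossings. As a logarithmic form, $\mathrm d\log t=\sum\mathrm d\log x_i$ vanishes only at the origin $y=0$, where $1-t=\sum y_i^d+\cdots$.

Make $t$ into a morphism by an equivariant, regular, projective toroidal modification (see \cite{AW}), and blow up the origin. We obtain a projective morphism $X\to\PP^1$ over $\Z[1/d]$, which is smooth over $U$ and log smooth along the fibres over $0$, $1$ and $\infty$. Twist $X$ by the permutation action of $\operatorname{Gal}(\Q(\zeta_d)/\Q)=\Delta$, in such a way that the projector to the character $\chi(\xi_1,\dots,\xi_n)=\prod\xi_i^{-da_i}$ of $\mu_d^n$ becomes Galois invariant. This is the geometric form of a device of Beukers \cite{Beu}. We define $\HH_\alpha$ to be the $\chi$-part of the relative cohomology in degree $w$, with coefficients in an $\ell$-adic field $E\ni\zeta_d$.

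Let $X_t^0=\{y\in\mathbb A^n:x_1\cdots x_n=t\}$. Each stratum of $X_t\setminus X_t^0$ lies over a locus where some $x_i=0$ and some $y_j=\infty$. On it, the $j$-th factor $\mu_d$ acts through the kernel of the character $t$ of the torus of the stratum. This kernel is connected, since $x_i$ occurs in $t$ to the first power. So the boundary has no $\chi$-cohomology, and
\begin{equation}\label{for_Clean}
H^*_c(X_t^0)^\chi=H^*(X_t)^\chi=H^*(X_t^0)^\chi\qquad(t\in U).
\end{equation}
Geometrically, $\HH_\alpha$ is therefore a convolution of $n$ Kummer sheaves, that is, a hypergeometric sheaf. We use the following facts from \cite[\S8.4]{K} and \cite[Theorem 6.5]{BH}.
\begin{itemize}
\item The $\chi$-cohomology is concentrated in degree $w$ and has rank $n$. The inertia invariants at $1$ are $H^w_c(X_1^0)^\chi$.
\item The local monodromy is a single unipotent block at $0$ and a transvection at $1$. At $\infty$ it has eigenvalues $e^{2\pi ia_j}$, with one Jordan block for each distinct eigenvalue.
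\item The geometric monodromy group is Zariski dense in $\Sp_n$.
\end{itemize}
Poincar\'e duality, composed with $-1\in\Delta$, gives the symplectic pairing $\langle\ ,\ \rangle$. It takes values in $E(-w)$.

\begin{lemma}\label{lem_Trace}
Let $p\nmid2d\ell$ and $t\in\F_p^*$. The trace of Frobenius on $H^w_c(X^0_t)^\chi$ is $\sigma_\alpha(p)G_p(\alpha,t)$, where $\sigma_\alpha(p)$ is the sign of the permutation $p\in\Delta$.
\end{lemma}

\begin{proof}
Let $O$ run over the cycles of this permutation. Put $q_O=p^{|O|}$ and $A_O=\overline\omega^{(q_O-1)a}$, where $a$ is one of the parameters in $O$. As $w$ is odd, the trace is $-\sum\prod_O\overline A_O(1-x_O)$, summed over the elements $(x_O)$ of $\prod\F_{q_O}^*$ of norm $t$. By orthogonality it equals
\begin{equation*}
\frac{-1}{p-1}\sum_{j=0}^{p-2}\omega^j(t)\prod_O\sum_{x\in\F_{q_O}}\overline A_O(1-x)\,\overline\omega^j(\operatorname{Norm}x).
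\end{equation*}
By (\ref{for_Jacobi}) and (\ref{for_GK}), the inner sum is $-(-1)^{j|O|}$ times the product of the factors of Definition \ref{def_G} indexed by $O$. Since $n$ is even, the signs multiply to $\sigma_\alpha(p)$.
\end{proof}

The form
\begin{equation*}
\eta=\prod_{i=1}^ny_i^{-da_i}\ \mathrm d\log x_1\wedge\dots\wedge\mathrm d\log x_{n-1}
\end{equation*}
is regular on $X_t^0$ and has at most logarithmic poles. By (\ref{for_Clean}) it is holomorphic on $X_t$. Its integral over a small torus is a nonzero multiple of ${}_nF_{n-1}(\alpha;1,\dots,1;t)$. By irreducibility, its periods are exactly the solutions of
\begin{equation*}
L_\alpha=\theta^n-t\prod_{i=1}^n(\theta+a_i),\qquad\theta=t\frac{\mathrm d}{\mathrm dt}.
\end{equation*}
The exponents of $L_\alpha$ are $0,\dots,0$ at $0$, are $0,1,\dots,n-2$ and $g-1$ at $1$, and are $a_1,\dots,a_n$ at $\infty$. The monodromy at $0$ forces all Hodge numbers to be $1$. Hence $\Fil^{w-j}$ is spanned by $\eta,\nabla_\theta\eta,\dots,\nabla_\theta^j\eta$.

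The next lemma says that inversion is the only transformation with a free argument.

\begin{lemma}\label{lem_Functional}
Let $t,t'$ be nonconstant functions on a connected smooth projective complex curve $C$. If the local systems $t^*\HH_\alpha$ and $t'^*\HH_{\alpha'}$ are isomorphic on a Zariski open set, then either $\alpha=\alpha'$ and $t=t'$, or $\alpha=\alpha'=\alpha_0$ and $tt'=1$.
\end{lemma}

\begin{proof}
An irreducible local system underlies at most one polarizable complex variation of Hodge structure, up to a shift \cite[Proposition 1.13]{D}. So $\eta'=\mu\eta$ for a rational function $\mu$, and multiplication by $\mu$ takes the solutions of $L_\alpha$ to those of $L_{\alpha'}$.

Call a point of $C$ \emph{maximal} if its local monodromy has a single Jordan block. These points are the zeros of $t$, together with its poles if $\alpha=\alpha_0$, and likewise for $t'$. At a maximal point choose $s=t^{\pm1}$ and $s'=t'^{\pm1}$ which vanish there, and put $k=\ord s'/\ord s$. The substitution $y(t)\mapsto t^{-1/2}y(1/t)$ preserves the solutions of $L_{\alpha_0}$. So, up to a common factor, a basis of solutions is given by the coefficients of
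\begin{equation*}
Y(s,\epsilon)=s^\epsilon\sum_{j\ge0}\prod_{i=1}^n\frac{(a_i+\epsilon)_j}{(1+\epsilon)_j}\,s^j
=s^\epsilon\exp\Bigl(\sum_jS_j(s)\epsilon^j\Bigr)\pmod{\epsilon^n}.
\end{equation*}
Thus $Y'(s',\epsilon)=\mu_1M(Y(s,\epsilon))$, where $\mu_1$ is an algebraic function and $M$ is a linear automorphism of $\C[\epsilon]/\epsilon^n$. Comparing monodromy gives $M\epsilon=k\epsilon M$, and so $Y'(s',\epsilon)=\mu_1M(1)Y(s,k\epsilon)$. We take logarithms and use $S_j(0)=S'_j(0)=0$ to get
\begin{equation}\label{for_S}
S'_j(s')=k^jS_j(s)\qquad(2\le j\le n-1).
\end{equation}

We claim that one of these $S_j$ has a nonzero linear term. That term is the coefficient of $\epsilon^j$ in $\prod(\epsilon+a_i)/(\epsilon+1)^n$. If all of them vanish, then
\begin{equation*}
\prod_i(\epsilon+a_i)=(b_0+b_1\epsilon)(\epsilon+1)^n+(b_2+b_3\epsilon)\epsilon^n.
\end{equation*}
Put $\epsilon=-z/(1+z)$ and multiply by $(1+z)^{n+1}$. We obtain a polynomial with at most four terms and with $n\ge4$ positive roots $a_i/(1-a_i)$, counted with multiplicity. This contradicts Descartes' rule of signs. The claim and (\ref{for_S}) give $k\le1$, so $k=1$ by symmetry. If $\alpha=\alpha'$, then (\ref{for_S}) gives $s=s'$, and we are done.

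Suppose that $\alpha\ne\alpha'$, with $\alpha'\ne\alpha_0$, say. Summing orders over the maximal points shows that $\deg t'=\deg t$ if $\alpha\ne\alpha_0$, and that $\deg t'=2\deg t$ if $\alpha=\alpha_0$. For $j\le g$, let $W_j$ be the vector of $j\times j$ Wronskians, with respect to $\theta$, of a basis of solutions of $L_\alpha$. Define its order at a point to be the least exponent that occurs, ignoring logarithms. The exponents of $L_\alpha$ show that this order is $a_1+\dots+a_j$ at $\infty$ and $0$ elsewhere. On $C$ we have
\begin{equation*}
W'_j=\mu^j\,(\mathrm d\log t/\mathrm d\log t')^{j(j-1)/2}\,W_j .
\end{equation*}
The total orders of $W_j$ and $W'_j$ therefore agree, and $a_j\deg t=a'_j\deg t'$ for $j\le g$. If $\alpha\ne\alpha_0$ this gives $\alpha=\alpha'$. If $\alpha=\alpha_0$ it gives $a'_1=\dots=a'_g=\frac14$. Then $\HH_{\alpha'}$ has two Jordan blocks of size $g$ at $\infty$, a type which does not occur in $\HH_{\alpha_0}$.
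\end{proof}

\subsection{$p$-adic Charts}\label{subsec_Charts}
Now take $\ell=p$, where $p\nmid2d$, and take $E/\Q_p$ unramified. Let $e$ be an even integer divisible by the multiplicities of all components of the singular fibres of $X$. Put $K=\Q_p(\pi)$, where $\pi^e=p$. When two data are in play, we use the same $E$ and $e$ for both. Every quadratic character of $G_{\Q_p}$ is unramified on $G_K$.

A \emph{chart} is one of the following finitely many parametrizations $t=t(u)$.
\begin{itemize}
\item A \emph{smooth} chart is $t=t_0+u$, with $t_0\in\{2,\dots,p-1\}$.
\item A chart \emph{at} $0$, $1$ or $\infty$ is $s=cu^e$, where $s$ is $t$, $1-t$ or $1/t$ respectively, and $c\in\Z$ runs over representatives of $\Z_p^*/(\Z_p^*)^e$.
\end{itemize}
Every $t\in U(\Q_p)$ equals $t(u)$ for some chart and some $u\in\pi\mathcal O_K$.

By the choice of $e$, the normalized pullback of $X$ to a chart is saturated, so Theorem \ref{thm_HK} applies. On taking $\chi$-parts we obtain a symplectic $E$-space $D$ of dimension $n$ with $E$-linear operators $\varphi$ and $N$. Here $\varphi$ is a similitude with multiplier $p^w$, and $N\varphi=p\varphi N$. The Jordan type of $N$ is that of the local monodromy. The Hodge filtration is an analytic map $\Psi$ from the disc $|u|<1$ to the variety $\mathcal B(D)$ of complete isotropic flags, which has dimension $g^2$. For $u\in\pi\mathcal O_K$ with $t(u)\in U$ we have
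\begin{equation}\label{for_Dst}
D_{\mathrm{st}}\bigl(\HH_{\alpha,t(u)}|_{G_K}\bigr)=\bigl(D,\ \varphi,\ \nu N,\ \exp(\lambda N)\Psi(u)\bigr),
\end{equation}
where $\nu=e\,v(u)$. In a smooth chart $N=0$, and we put $\nu=1$. We need three further properties.

\begin{enumerate}
\item[(C1)] The image of $\Psi$ lies in no proper subvariety stable under $\exp(\mathbb G_aN)$.
\item[(C2)] At $\infty$, let $D=\bigoplus D_a$ be the decomposition by exponents modulo $\Z$. Then $\varphi$ permutes the $D_a$ according to multiplication by $p$.
\item[(C3)] At $1$, the space $\ker N$ of horizontal sections on $|s|<1$, with the action of $\varphi$, does not depend on the chart.
\end{enumerate}

For (C1), near a point $u_0\ne0$ the period map is $\exp(\log(u/u_0)N)\Psi(u)$. As a formal series in $t$ it agrees with the complex period map, whose Zariski closure is stable under monodromy and so is the whole flag variety. For (C2) and (C3), the lift $u\mapsto u^p$ covers the lift $s\mapsto c^{1-p}s^p$. Hence $\varphi$ comes from the Frobenius structure of the Gauss--Manin connection in the variable $s$. Frobenius pullback multiplies exponents by $p$, and its action on horizontal sections does not depend on the lift.

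\begin{lemma}\label{lem_Limit}
\begin{enumerate}
\item[(a)] In a chart at $\infty$, let $O$ run over the orbits of $a\mapsto\langle pa\rangle$ on the parameters of multiplicity one. The characteristic polynomial of $\varphi$ is divisible by $\prod_O(T^{|O|}-\gamma_O)$ for certain $\gamma_O\in E$. The $\gamma_O$ with $|O|=1$ have distinct valuations. If $|O|=2$ and $v(\gamma_O)=w$, then $O=\{a,1-a\}$ and $\gamma_O=-p^w$.
\item[(b)] If $h(1)\ne0$, then in a chart at $1$ some eigenvalue of $\varphi$ is a unit.
\item[(c)] Let $n=4$ and $p\ge7$. If $N$ has rank one, then $\varphi$ has four distinct eigenvalues $\varepsilon p,\varepsilon p^2,\beta_+,\beta_-$, where $\varepsilon=\pm1$ and $\beta_\pm^2\ne p^2$. In a chart at $1$,
\begin{equation*}
\varepsilon(\beta_++\beta_-)=b_p(\alpha):=\chi_\alpha(p)\,a_p(f_\alpha),
\end{equation*}
where $f_\alpha$ and $\chi_\alpha$ are the weight four newform and the character in \cite[Table 1]{LTYZ}.
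\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the representation of $G_\Q$ on the fibre of $\HH_\alpha$ over the field $\bigcup_k\Q((u^{1/k}))$. The inertia group at $s=0$ also acts on $V$, and $G_\Q$ normalizes this action through the cyclotomic character.

In the variable $u$ the local monodromy is unipotent. So a lattice in $\HH_\alpha$, reduced modulo $p^j$, extends across the origin after a substitution $u=z^{p^i}$. By Krasner's lemma, the fibres at $u=p^{p^k}$ converge to $V|_{G_{\Q_p}}$ as $k\to\infty$. Theorem \ref{thm_HK} with $K=\Q_p$ and Theorem \ref{thm_Kisin} now show that $V$ is semistable at $p$, with weights $0,\dots,w$, and that its Frobenius has the same characteristic polynomial as $\varphi$.

(a) The generalized eigenspaces $V_a$ of inertia are permuted by $G_{\Q_p}$. The sum $V_O=\bigoplus_{a\in O}V_a$ is induced from a crystalline character of the unramified extension of degree $|O|$. It therefore contributes a factor $T^{|O|}-\gamma_O$, and $v(\gamma_O)$ is the sum of its weights. The weights of $V$ are distinct, which proves the assertion for $|O|=1$. If $|O|=2$ and $v(\gamma_O)=w$, then $V_O$ has the same weights as $V_O^\vee(-w)=V_{1-O}$. Hence $O=1-O$. The pairing on $V_O$ is then nondegenerate, so $-\gamma_O=p^w$.

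(b) The strict transform $\widetilde X_1$ of the fibre at $1$ is smooth and projective over $\Z[1/d]$. It meets the exceptional divisor in a Fermat hypersurface of dimension $n-2$, whose $\chi$-cohomology is a self-dual line in the middle degree. Frobenius acts on that line by $\pm p^{g-1}$. Thus $H^w(\widetilde X_1)^\chi$ is the quotient of $H^w_c(X^0_1)^\chi\subset V$ by the image of this line. By \cite{KM}, Lemma \ref{lem_Trace} and (\ref{for_h}), crystalline Frobenius on it has trace $\pm h(1)$ modulo $p$.

(c) The image of the logarithm of the unipotent monodromy is a line in $V$, on which $G_\Q$ acts by a character $\kappa$. The quotient of $V$ by the kernel is both $\kappa(-1)$ and $\kappa^{-1}(-3)$. Hence
\begin{equation}\label{for_kappa}
\kappa^2=E(-2).
\end{equation}
The characters $\kappa$ and $\kappa(-1)$ account for the eigenvalues $\varepsilon p,\varepsilon p^2$ and for the weights $1,2$. At $\infty$, the proof of (a) shows that either $\beta_\pm$ have valuations $0$ and $3$, or $\beta_\pm^2=-p^3$. At $1$, we have $G_q(\alpha,1)=a_q(f_\alpha)+\chi_\alpha(q)q$ for all primes $q>5$ by \cite[Theorem 2]{LTYZ}. By Lemma \ref{lem_Trace} and Chebotarev's theorem, the constituents of $V\otimes\sigma_\alpha$ are $\chi_\alpha(-1)$, $\chi_\alpha(-2)$ and the representation attached to $f_\alpha$. Crystalline Frobenius on the last has polynomial $T^2-a_p(f_\alpha)T+p^3$ \cite{Sch}, whose roots are distinct and have absolute value $p^{3/2}$.
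\end{proof}

\section{Proofs}\label{sec_Proofs}

We begin by bounding centralizers. Given a chart, define algebraic subgroups of $\Sp(D\otimes\Qb_p)$ by
\begin{equation*}
Z_0=\{z:z\varphi=\varphi z,\ zNz^{-1}=N\},\qquad
Z_1=\{z:z\varphi=\varphi z,\ zNz^{-1}\in\Qb_p^*N\}.
\end{equation*}
Both normalize $\exp(\mathbb G_aN)$, and we put $Z_i^+=Z_i\exp(\mathbb G_aN)$. We call the chart \emph{small} if $\dim Z_1^+\le g^2-2$.

\begin{lemma}\label{lem_Small}
A chart is small except possibly in the following cases.
\begin{enumerate}
\item[(i)] $N=0$, $Q(\varphi)=0$, and $\varphi$ has characteristic polynomial $Q^g$, where $Q$ is $T^2-p^w$ or $T^2-aT+p^w$ with $a\in E$.
\item[(ii)] $n=6$, $N$ has rank one, and $\varphi$ has characteristic polynomial $(T^2-p^5)^2Q$ or $Q^3$, where $Q=(T-\varepsilon p^2)(T-\varepsilon p^3)$ and $\varepsilon=\pm1$.
\item[(iii)] $n=4$ and $N$ has rank one or two.
\end{enumerate}
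\end{lemma}

\begin{proof}
Since $w$ is odd, $T^2-p^w$ is irreducible over $E$. Its roots therefore have the same multiplicity $k$ in $\varphi$, and $k$ is even because their generalized eigenspaces are symplectic. The centralizer of the semisimple part of $\varphi$ is $\Sp_k\times\Sp_k\times\prod\GL_{r_i}$, where $k+\sum r_i=g$. Let $c=k(k+1)+\sum r_i^2$ be its dimension. Then $\dim Z_1^+\le c$ if $N=0$, and $\dim Z_1^+\le c+1$ in general.

Suppose that at least two of $k,r_1,r_2,\dots$ are nonzero. If $k=0$ then $c\le g^2-2g+2$. If $k\ge2$ then $c\le g^2-k(2g-2k-1)$. So $c\le g^2-2$ always, and $c\le g^2-3$ if $g\ge3$ and $(g,k)\ne(3,2)$. If $(g,k)=(3,2)$, the remaining quadratic factor $Q$ lies in $E[T]$ and has constant term $p^5$. Its roots are therefore not $\pm p^{3/2}$ or $\pm p^{7/2}$. A nonzero $N$ must then map one eigenline of $Q$ to the other, and we are in case (ii).

Suppose that only one of these integers is nonzero, so that the characteristic polynomial is $Q^g$ with $Q$ as in (i). Let $N=0$. If $Q(\varphi)\ne0$, then the unipotent part of $\varphi$ is nontrivial in $\GL_g$, or in both of the conjugate factors of $\Sp_g\times\Sp_g$. Its centralizer has dimension at most $g^2-2g+2$ or $g^2-g$ respectively, so the chart is small. Now let $N\ne0$. The eigenvalues are then $\varepsilon p^{g-1}$ and $\varepsilon p^g$, and $Z_1\subset\GL_g$ preserves the quadratic form $\langle x,Nx\rangle$ up to a scalar. This is a condition of codimension at least $g-1$, and at least $2g-2$ if $N$ has rank greater than one. For $g\ge3$ the chart is thus small outside case (ii).

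Finally, let $n=4$ and let $N$ have rank three. Then $\varphi$ has distinct eigenvalues and $\dim Z_1=1$, so the chart is small.
\end{proof}

\begin{lemma}\label{lem_Hasse}
Let $p>n$. If a smooth chart $t=t_0+u$ is not small, then $t_0$ is a root of $h$ of multiplicity at least $w$. In particular, all smooth charts are small if $p<wm$.
\end{lemma}

\begin{proof}
We are in case (i) of Lemma \ref{lem_Small}, so $p^w\varphi^{-1}$ equals $\varphi$ or $a-\varphi$. Each eigenvalue has multiplicity $g\ge2$, and the Newton polygon lies above the Hodge polygon. Hence no eigenvalue is a unit, and $p\mid a$. Let $H=H^w_{\mathrm{dR}}(X_{t_0}/\mathcal O_E)^\chi$. For $\xi,\xi'\in H$ we get
\begin{equation*}
\langle\varphi\xi,\xi'\rangle=\langle\xi,p^w\varphi^{-1}\xi'\rangle\equiv\pm\langle\xi,\varphi\xi'\rangle\pmod p.
\end{equation*}
Take $\xi'=\nabla_\theta^j\eta$ with $j<w$. This class lies in $\Fil^1H$, which Frobenius kills modulo $p$. Also, Frobenius is adjoint modulo $p$ to the Cartier operator $\mathcal C:H^w_{\mathrm{dR}}\to H^0(\Omega^w)$. Therefore
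\begin{equation}\label{for_Cartier}
\langle\xi,\mathcal C(\nabla_\theta^j\eta)\rangle\equiv0\pmod p\qquad(\xi\in H,\ 0\le j<w).
\end{equation}

We compute $\mathcal C$ on the open set where no $y_i$ vanishes. There $\nabla_\theta$ is differentiation with $x_1,\dots,x_{n-1}$ fixed. Write $y_i^{-da_i}=(1-x_i)^{k_i}(y_i^{-da_i^*})^p$, as in Section \ref{sec_Prelim}. Expand $\prod(1-x_i)^{k_i}$, using $x_n=t/(x_1\cdots x_{n-1})$. All exponents lie strictly between $-p$ and $p$, so $\mathcal C$ retains only the constant term, which is $h(t)$. The permutation in the twist of $X$ takes the $a_i^*$ back to the $a_i$. Hence
\begin{equation*}
\mathcal C(\nabla_\theta^j\eta)=\pm(\theta^jh)(t_0)\,\eta.
\end{equation*}

Since $w<p$, the submodule $\Fil^wH=H^0(\Omega^w)^\chi$ is a direct summand of $H$ \cite[II.2.7]{FMe}. The form $\eta$ is nonzero modulo $p$, and the pairing is perfect modulo torsion. So $\langle\xi,\eta\rangle$ is a unit for some $\xi$, and (\ref{for_Cartier}) gives $(\theta^jh)(t_0)=0$ for all $j<w$. The last assertion follows from (\ref{for_h}).
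\end{proof}

We can now choose the prime. For $k\ge3$ let $[k]$ be the set of reduced fractions in $(0,1)$ with denominator $k$. Let $[2]=\{\frac12,\frac12\}$, and write $[k,l,\dots]$ for the union of $[k],[l],\dots$ as multisets.

\begin{lemma}\label{lem_Prime}
Let $\alpha,\alpha'$ have length $n$. After interchanging them if necessary, there is a prime $p\ge7$, not dividing $dd'$, for which every chart of $\alpha$ is small, unless $n=4$ and $N$ has rank one. When $n=4$ we can also arrange that $b_p(\alpha)\ne b_p(\alpha')$ if $\alpha\ne\alpha'$, and that $p=11$ if either datum is $[2,3]$.
\end{lemma}

\begin{proof}
We first examine the charts at $\infty$ in the three cases of Lemma \ref{lem_Small}.

In case (i) the $a_i$ are distinct and $\varphi$ has only two eigenvalues. By Lemma \ref{lem_Limit}(a), no orbit has size greater than two, and not all have size one. So $Q=T^2\pm p^w$. This has no root in $E$, so every orbit has size two and is of the form $\{a,1-a\}$. Thus case (i) occurs at $\infty$ only if
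\begin{equation}\label{for_Bad}
\text{the $a_i$ are distinct and } p\equiv-1\pmod d.
\end{equation}

In case (ii) there are four parameters of multiplicity one. If the polynomial is $Q^3$, all their orbits have size one, which would give four distinct valuations. If it is $(T^2-p^5)^2Q$, some orbit has size two and $\gamma_O=p^5$. Both contradict Lemma \ref{lem_Limit}(a). So case (ii) occurs only at $1$, and then $h(1)=0$ by Lemma \ref{lem_Limit}(b).

In case (iii), rank two occurs only at $\infty$ for $[3,3]$, $[4,4]$ and $[6,6]$. Take $p=11$. By (C2), $\varphi$ exchanges the two isotropic lines of the symmetric form $\langle x,Ny\rangle$ on $D/\ker N$, and it multiplies this form by $p^4$. So $\varphi^2=p^4$ on $D/\ker N$, and the eigenvalues on $D$ are $\pm p,\pm p^2$. Thus $D$ is a sum of two symplectic planes, on each of which $N\ne0$. Hence $Z_0$ is finite and the chart is small.

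\emph{Suppose that $n\ge8$.} Arrange that $m\ge m'$, and put $M=\max(n,m)$. By Lemma \ref{lem_Hasse}, we need a prime with $M<p<wm$ for which (\ref{for_Bad}) fails. If the $a_i$ are not distinct, Bertrand's postulate gives $M<p<2M-2\le wm$. If they are distinct, then $M\le d$ and $2M\le wm$. There are at least two primes between $M$ and $2M$ \cite{R}. They differ by less than $d$, so one of them is not $-1$ modulo $d$.

\emph{Suppose that $n=6$.} We use $p=7$ or $p=11$. In each case below $p<5m$ and (\ref{for_Bad}) fails, so we only need $h(1)\ne0$. If one datum is $[7]$ or $[14]$, call it $\alpha$ and take $p=11$. Then $h(1)=5$ or $1$ respectively. Otherwise neither prime divides $dd'$, and we first try $p=7$.
\begin{itemize}
\item If $m\ge8$ then $h=1$. Only $[4,8]$ satisfies (\ref{for_Bad}), and we set it aside.
\item For $[2,2,2]$, $[2,2,3]$, $[2,3,3]$, $[3,3,3]$ we find $h(1)=4,1,5,1$.
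\item If $4\le m\le6$ then $h(1)=1+\prod a_i$. The blocks $[2],[3],[4],[5],[6]$ contribute $2,1,5,5,5$ to the product modulo $7$.
\end{itemize}
This leaves $[4,8]$, $[2,2,4]$, $[2,2,6]$, $[4,4,4]$, $[4,4,6]$, $[4,6,6]$ and $[6,6,6]$. For these we take $p=11$, and $h(1)=3,8,5,1,6,10,4$ respectively.

\emph{Suppose that $n=4$.} The values of $b_p$ that we need are as follows. They can be computed from the truncated series by \cite[Theorem 1]{LTYZ}.
\begin{equation*}
\begin{array}{c|ccccccc}
\alpha&[2,2]&[2,3]&[2,4]&[2,6]&[3,3]&[3,4]&[3,6]\\ \hline
b_{11}&-44&-36&-44&28&15&0&-63\\
b_7&24&&-24&&&-20&1\\[6pt]
\alpha&[4,4]&[4,6]&[6,6]&[5]&[8]&[10]&[12]\\ \hline
b_{11}&40&64&-17&-43&14&-19&-65\\
b_7&&12&&&&&-13
\end{array}
\end{equation*}
Let $p=11$. If $m\ge4$ then $\deg h\le2$. For $[2,2]$, $[2,3]$ and $[3,3]$, the polynomial $h$ is respectively
\begin{equation*}
(1+t)(1+8t+4t^2+8t^3+t^4),\quad 1+8t+8t^2+2t^3,\quad 1+t+9t^2+4t^3.
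\end{equation*}
The first is palindromic with a simple root at $-1$, and the other two are not cubes. So none has a triple root $t_0\ne1$, and all smooth charts are small. Condition (\ref{for_Bad}) holds only for $[3,4]$, $[3,6]$, $[4,6]$ and $[12]$. Hence $p=11$ works, unless both data are among these four or the two data are $[2,4]$ and $[2,2]$. In these remaining cases take $p=7$, with $\alpha\ne[2,2]$. Then $\deg h\le1$, condition (\ref{for_Bad}) fails, rank two does not occur, and the values of $b_7$ are distinct.
\end{proof}

The next lemma turns a bound for the centralizer into a finiteness statement.

\begin{lemma}\label{lem_Finite}
Fix a chart for $\alpha$ and a chart for $\alpha'$. Let $Z\subset\Sp(D\otimes\Qb_p)$ be an algebraic subgroup of dimension at most $g^2-2$ containing $\exp(\mathbb G_aN)$. Let $\gamma:D\to D'$ be a similitude taking $N$ to a nonzero scalar times $N'$. Then only finitely many $(u,u')\in(\pi\mathcal O_K)^2$ give inequivalent pairs with $t(u),t'(u')\in U$ and satisfy
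\begin{equation*}
\Psi'(u')\in\gamma Z\,\Psi(u).
\end{equation*}
\end{lemma}

\begin{proof}
Suppose that there are infinitely many solutions. By (C1), only finitely many of them have a given $u$ or a given $u'$, since a nonzero analytic function has finitely many zeros on a closed disc.

Let $W\subset\mathcal B(D)\times\mathcal B(D')$ be the Zariski closure of the set of pairs $(F,\gamma zF)$ with $z\in Z$. It has codimension at least two, and it is stable under $\exp(\mathbb G_aN)\times\exp(\mathbb G_aN')$. The condition $(\Psi(u),\Psi'(u'))\in W$ defines a closed analytic subset of the closed bidisc of radius $|\pi|$. This subset has finitely many irreducible components, and one of them contains infinitely many solutions. Neither coordinate is constant on that component. Moreover, it is not contained in the closed analytic set where an argument lies outside $U$ or the two pairs are equivalent. Choose a smooth point of the component outside that set, with arguments $(t_0,t'_0)$. Choose a formal arc through this point, in the component, on which neither coordinate is constant.

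Let $\Phi,\Phi'$ be the formal period maps at $t_0,t'_0$. They differ from $\Psi,\Psi'$ by elements of $\exp(\mathbb G_aN)$ and $\exp(\mathbb G_aN')$, so $(\Phi,\Phi')$ lies in $W$ along the arc. Identify $\Qb_p$ with $\C$. The series $\Phi,\Phi'$ come from algebraic differential equations at nonsingular points, so they converge over $\C$. The complex analytic germ defined by $(\Phi,\Phi')\in W$ contains our formal arc. It therefore contains an analytic curve through $(t_0,t'_0)$ on which neither coordinate is constant.

Let $\mathbf G=\Sp_n\times\Sp_n$, and let $\mathcal P\to U\times U$ be the bundle of pairs of symplectic frames of the two de Rham bundles. The frames in which the two Hodge flags lie in $W$ form a subvariety of codimension at least two, hence of dimension at most $\dim\mathbf G$. This subvariety contains a horizontal lift of our analytic curve. By Theorem \ref{thm_AS}, the curve lies in an algebraic curve $C\subset U\times U$ on which the monodromy is not Zariski dense in $\mathbf G$.

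Both projections of $C$ are dominant, so the monodromy is dense in each factor. Its Lie algebra is thus the graph of an automorphism of $\mathfrak{sp}_n$, and every such automorphism is inner. So the two local systems become isomorphic on a finite cover of $C$. Lemma \ref{lem_Functional} shows that $(\alpha,t_0)$ and $(\alpha',t'_0)$ are equivalent, contrary to the choice of the point.
\end{proof}

Now fix $\alpha,\alpha'$ and the prime $p$ of Lemma \ref{lem_Prime}, together with a chart for each datum. By a \emph{solution} we mean a point $(u,u')\in(\pi\mathcal O_K)^2$ for which $(t(u),t'(u'))$ is a pair as in Theorem \ref{thm_Twist}. The representations in (\ref{for_Twist}) are absolutely irreducible, so the isomorphism is a similitude. The character $\psi$ is unramified on $G_K$. By (\ref{for_Dst}), each solution gives a similitude $\gamma:D\to D'$ with
\begin{equation}\label{for_gamma}
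\gamma\varphi=\pm\varphi'\gamma,\qquad\nu\,\gamma N=\nu'N'\gamma,\qquad\gamma\exp(\lambda N)\Psi(u)=\exp(\lambda'N')\Psi'(u').
\end{equation}

\begin{lemma}\label{lem_Ratio}
If $n=4$ and $N$ has rank one, then $\nu/\nu'$ takes only finitely many values on the set of solutions.
\end{lemma}

\begin{proof}
We may assume that $N'$ also has rank one. Each chart is then at $1$, or at $\infty$ for one of $[2,3]$, $[2,4]$, $[2,6]$. By Lemma \ref{lem_Limit}(c), $D$ has a basis of eigenvectors $e_1,e_2,f_+,f_-$, with eigenvalues $\varepsilon p,\varepsilon p^2,\beta_+,\beta_-$, such that $Ne_2=e_1$ and $Nf_\pm=0$. In the corresponding horizontal frame, write
\begin{equation*}
\eta=A\cdot(\tau e_1+e_2+z_+f_++z_-f_-),\qquad\tau=\log u+B.
\end{equation*}
Here $A$, $B$ and $z_\pm$ are meromorphic in $u$. The functions $A\tau,A,Az_+,Az_-$ form a basis of solutions of $L_\alpha$, and $A$ is the coefficient of the logarithm.

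\emph{Step 1. The function $A$ has no zero with $0<|u|\le|\pi|$.} Up to a constant, $A=s^\rho\sum c_ks^k$ with $c_0=1$, where $\rho=1$ at $1$ and $\rho=\frac12$ at $\infty$. As $v(s)\ge1$, it suffices to show that $v(c_k)>-k$ for $k\ge1$.

At $1$, the function $A$ is a multiple of the integral of $\eta$ over the vanishing simplex $0<x_i<1$. The Mellin transform of this integral over $0<t<1$ is $\prod_i\Gamma(z)\Gamma(1-a_i)/\Gamma(z+1-a_i)$. Its expansion as $z\to\infty$ gives $c_1=\frac12+\frac14\sum a_i(1-a_i)\in\Z_p$. For $k\ge2$, the differential equation expresses $(k+1)k^2(k-1)c_k$ as a $\Z_p$-linear combination of the earlier coefficients. Hence $v(c_k)\ge-4k/(p-1)>-k$.

At $\infty$, write $\frac12-a_1=1/l$, so that $l=6,4,3$ for the three data. Then
\begin{equation*}
c_k=\frac{l^{2k}\,(\frac12)_k^4}{k!^2\prod_{j=1}^k(lj-1)(lj+1)},
\end{equation*}
and $v(c_k)\ge-v((lk+1)!)\ge-lk/(p-1)$. Lemma \ref{lem_Prime} ensures that $l<p-1$.

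Now suppose that there is an infinite sequence of solutions with distinct ratios $\nu/\nu'$. We may assume that it converges and that $\psi|_{G_K}$ is constant along it. At least one coordinate tends to $0$.

\emph{Step 2. Both coordinates tend to $0$.} Suppose that $u'\to0$ and $u\to u_\infty\ne0$; the other case is symmetric. Choose lisse lattices $\TT\subset\HH_\alpha$ and $\TT'\subset\HH_{\alpha'}$. By Theorem \ref{thm_CT}, the Galois images at all $p$-generic points contain one open subgroup of the generic image. Its $\mathcal O_E$-span contains $p^b\operatorname{End}(\TT_t)$ for some fixed $b$. So (\ref{for_Twist}) can be scaled to a map $\TT'_{t'}\to\TT_t\otimes\psi$ whose cokernel is killed by $p^b$.

Fix $j$. The line $\kappa$ of (\ref{for_kappa}), taken for the second chart and reduced modulo $p^j$, extends to a subsheaf of $\TT'/p^j$ on a small punctured disc. Far along the sequence, $\TT'_{t'}/p^j$ therefore has a primitive vector on which $G_K$ acts by $\kappa$. Also $\TT_t/p^j\cong\TT_{t(u_\infty)}/p^j$ by Krasner's lemma. So $\TT_{t(u_\infty)}/p^j$ has a $\kappa\psi$-eigenvector which is not divisible by $p^{b+1}$, for every $j>b$. By compactness, $\HH_{\alpha,t(u_\infty)}|_{G_K}$ contains the character $\kappa\psi$.

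By (\ref{for_kappa}), this character has weight $1$ and Frobenius eigenvalue $\pm p$. It must correspond to $e_1$. Thus $e_1\in\Fil^1=\eta^\perp$ at $u_\infty$, which says that $A(u_\infty)=0$. This contradicts Step 1.

\emph{Step 3. Two invariants.} For small $u\ne0$, the line $\Fil^2\cap\ker N$ is spanned by the derivative $\mathrm d\tau\,e_1+\mathrm dz_+f_++\mathrm dz_-f_-$ of $\eta/A$. Put
\begin{equation*}
J_\pm=\frac{\mathrm dz_\pm}{z_\pm\,\mathrm d\tau}.
\end{equation*}
These are rational functions of the Hodge flag which are invariant under $\exp(\mathbb G_aN)$. Their ratio is nonconstant on $\mathcal B(D)$, so by (C1) it is a nonconstant function of $u$. The map $\gamma$ in (\ref{for_gamma}) sends $e_i$ to $\gamma_ie'_i$, where $\nu\gamma_1=\nu'\gamma_2$. After passing to a subsequence and relabelling, it sends $f_\pm$ to a multiple of $f'_\pm$. Comparing the two flags gives $J'_\pm=J_\pm\gamma_2/\gamma_1$, that is,
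\begin{equation}\label{for_J}
\nu\,J_\pm(u)=\nu'J'_\pm(u').
\end{equation}

\emph{Step 4. Both charts are at $1$.} By (\ref{for_gamma}) and Lemma \ref{lem_Limit}(c) we have $b_p(\alpha)=b_p(\alpha')$, so $\alpha=\alpha'$. By (C3), the functions $z_\pm$ of $s$ do not depend on the chart, up to order and scalars. So
\begin{equation*}
\Theta=J_+/J_-+J_-/J_+
\end{equation*}
is the same nonconstant meromorphic function of $s$ in both charts. By (\ref{for_J}), $\Theta(s)=\Theta(s')$. Near $0$ this forces $|s|=|s'|$, so $\nu=\nu'$ far along the sequence. This is a contradiction.

\emph{Step 5. One chart is at $\infty$.} By symmetry let it be the first. By (C2), $e_1$ and $e_2$ span $D_{1/2}$. So $A\tau$ has exponent $\frac12$, and $B$ is holomorphic at $0$. Some solution of $L_\alpha$ has exponent $a_1<\frac12$, so one of $z_\pm$, say $z_+$, has a pole. Hence $J_+$ is holomorphic at $0$, with value the nonzero integer $k=\ord_uz_+$. The function $J'_+$ is also holomorphic at $0$ with an integer value $k'$. This value is $\ord_{u'}z'_+$ if $B'$ is holomorphic, and $0$ if $B'$ has a pole.

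By (\ref{for_J}), the sequence satisfies the nontrivial equation $J_+J'_-=J_-J'_+$. After clearing denominators and removing powers of $u$ and $u'$, this becomes $F(u,u')=0$, where $F$ is a convergent series and neither $F(u,0)$ nor $F(0,u')$ vanishes identically. Consequently $\nu/\nu'$ and $\nu'/\nu$ are bounded along the sequence. The integer $\nu k-\nu'k'$ is thus $O(\nu)$. On the other hand, (\ref{for_J}) gives
\begin{equation*}
v(\nu k-\nu'k')\ge\min(\nu,\nu')/e-O(1).
\end{equation*}
So this integer is eventually zero, and $\nu/\nu'=k'/k$. This is again a contradiction.
\end{proof}

We now prove the theorems of Section \ref{sec_Results}, starting with the last.

\begin{proof}[Proof of Theorem \ref{thm_Twist}]
Take $p$ from Lemma \ref{lem_Prime}. It suffices to show that there are finitely many solutions for each pair of charts and each sign in (\ref{for_gamma}). Let $\gamma_0$ be the similitude attached to one of them. Up to a scalar, the similitude attached to any other lies in $\gamma_0Z_1$. So every solution satisfies $\Psi'(u')\in\gamma_0Z_1^+\Psi(u)$. If the chart of $\alpha$ is small, Lemma \ref{lem_Finite} finishes the proof.

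Otherwise $n=4$ and $N$ has rank one. By Lemma \ref{lem_Ratio} we may also fix $\nu/\nu'$, and then the same reasoning gives $\Psi'(u')\in\gamma_0Z_0^+\Psi(u)$. As $\varphi$ has distinct eigenvalues and $N\ne0$, we have $\dim Z_0=1$. Thus $\dim Z_0^+=2=g^2-2$, and Lemma \ref{lem_Finite} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Joint}]
For each pair of data of length $n$, choose a prime $p$ as in Theorem \ref{thm_Twist}. Let $\Sigma_n$ consist of $0$ and $1$, the arguments which for some datum of length $n$ fail to be generic at $\ell$ or at one of these primes, and the coordinates of the pairs in Theorem \ref{thm_Twist}. This set is finite by Theorems \ref{thm_CT} and \ref{thm_Twist}.

The Zariski closure of the Galois image is reductive, and its derived Lie algebra $\mathfrak s$ surjects onto each $\mathfrak{sp}_{n_i}$. Each index $i$ thus determines a simple ideal of $\mathfrak s$, and we must show that these ideals are distinct. Suppose that $i\ne j$ determine the same one. Then $n_i=n_j$, and the two fibres are isomorphic irreducible $\mathfrak s$-modules. The group $G_\Q$ acts by a character $\psi$ on the line of $\mathfrak s$-linear maps between them. Hence $\HH_{\alpha_j,t_j}\cong\HH_{\alpha_i,t_i}\otimes\psi$, and comparing multipliers gives $\psi^2=1$.

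The Frobenius traces do not depend on $\ell$, by Lemma \ref{lem_Trace}. The $p$-adic fibres are irreducible, so they too satisfy (\ref{for_Twist}). This puts $t_i$ in $\Sigma_{n_i}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Main}]
Fix $\ell$ and an embedding $\Qb\subset\Qb_\ell$, and take the sets $\Sigma_n$ of Theorem \ref{thm_Joint}. Let $\rho$ be the direct sum of the cyclotomic character, the $\sigma_{\alpha_i}$, and the representations attached to the characters and newforms occurring in $P$. Let $\mathbf G$ be the Zariski closure of the image of $\rho\oplus\bigoplus\HH_{\alpha_i,t_i}$. The constituents of $\rho$ have dimension at most two, so each ideal $\mathfrak{sp}_{n_i}$ acts trivially in $\rho$. Hence $\mathbf G$ contains $\mathbf S=1\times\prod\Sp_{n_i}$.

By Lemma \ref{lem_Trace}, the coefficients of $P_p$ are the values at Frobenius of regular class functions on $\mathbf G$ which are constant on the cosets of $\mathbf S$. Likewise $P_p(G_p(\alpha_1,t_1),\dots,G_p(\alpha_r,t_r))$ is the value of a regular class function $F$. On each coset of $\mathbf S$, the $r$ traces take all values in $\Qb_\ell^{\,r}$. So if $F$ vanishes on a connected component of $\mathbf G$, then all the coefficients vanish there. The Frobenius elements of the primes in the statement therefore lie in a nowhere dense subvariety of $\mathbf G$ which is stable under conjugation. Such primes have density zero \cite[\S5.2]{Se2}.
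\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Two}]
By Theorem \ref{thm_Main} with $P=X_1^2-X_2^2$, one of the two arguments lies in $\Sigma_n$. So we may fix $t'$ and count the possible $t\notin\Sigma_n$. Let $\rho$ be the semisimplification of $H^w_c(X^0_{t'})^\chi$ for the datum $\alpha'$. It has dimension at most $n$. By the previous proof, the identity can hold on a set of positive upper density only if the ideal $\mathfrak{sp}_n$ belonging to $\HH_{\alpha,t}$ acts nontrivially in $\rho$. By Theorem \ref{thm_Joint}, two inequivalent such $t$ would give a faithful representation of $\mathfrak{sp}_n\oplus\mathfrak{sp}_n$ of dimension at most $n$, which does not exist. So there are at most two values of $t$.
\end{proof}

\section{Concluding Remarks}\label{sec_cr}

We have not determined the sets $\Sigma_n$. The set $\Sigma_4$ must contain $1$, by (\ref{for_FM}), and $-1$, by \cite{MP}. Our proof gives no bound for the other elements, because Theorem \ref{thm_CT} rests on the Mordell conjecture and Lemma \ref{lem_Finite} does not decide which of its finitely many $p$-adic points are rational.

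Three restrictions were used in an essential way. Even length makes the weight odd, on which Lemma \ref{lem_Small} depends. Lower parameters $1$ make the period domain a full flag variety. Rational arguments allow us to choose a small prime with residue field $\F_p$. We expect Theorem \ref{thm_Main} to hold in odd length $n\ge5$ and over any number field, but we have not proved this.

\end{document}
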